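\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{Rigidity of smooth non-diffractive cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkowski and Wunsch proved that if the cone over a real analytic manifold $Y$ does not diffract, then the geodesic flow of $Y$ is $2\pi$-periodic. They conjectured that every smooth link of a non-diffractive cone is a spherical space form. We remove analyticity from their theorem, and show in addition that every eigenvalue of $Y$ is an eigenvalue of the unit sphere. We then prove the conjecture when $\dim Y\le5$. In every dimension, we prove it for links that have injectivity radius greater than $\pi/2$ at some point, have sectional curvature at most $1$, or are $C^1$-close to a spherical space form.
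\end{abstract}

\maketitle

\section{Introduction}

Whether a geometric singularity must leave a trace on the waves that strike it is a basic question in inverse scattering. At fixed frequency, corners of penetrable media are known to scatter under various hypotheses, by work of Bl{\aa}sten--P\"aiv\"arinta--Sylvester \cite{BPS}, P\"aiv\"arinta--Salo--Vesalainen \cite{PSV} and Elschner--Hu \cite{EH}. At high frequency the relevant quantity is the diffraction coefficient, which Bao--Chen--Lu--Xiong \cite{BCLX} have recently used to reconstruct conical obstacles.

Galkowski--Wunsch \cite{GW} asked which Riemannian cones produce no diffraction. They showed that all geodesics on a real analytic link of such a cone are closed, and they classified the analytic links of dimension two. Here we treat smooth links. We prove that the wave group of the link is periodic, along with its geodesic flow. We then classify the links of dimension at most five, and three families of links of arbitrary dimension.

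Throughout, $(Y,h)$ is a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$, and Laplacians are nonnegative. (The case $n=1$ is elementary; see \cite{GW}.)

\begin{definition}[\cite{GW}]
The cone $C(Y)$ is $[0,\infty)_x\times Y$ with the metric $dx^2+x^2h$ on its interior. Let $\Delta$ be its Friedrichs Laplacian. The cone is \emph{non-diffractive} if the singular support of the kernel of $e^{-it\sqrt\Delta}$ is the closure of the set of pairs of points joined by an interior geodesic of length $|t|$.
\end{definition}

Put
$$
\rho=\frac{n-1}2,\qquad \nu=\sqrt{\Delta_Y+\rho^2},\qquad U=e^{-i\pi\nu},\qquad
Z_y=\{\exp_y(\pi v):|v|=1\}.
$$
By Cheeger--Taylor \cite{CT} (see \cite[Corollary 2.3]{FW}), the principal symbol of the wave diffracted from the direction $y$ into a direction $y'\notin Z_y$ is a nonzero multiple of the kernel $U(y',y)$. As observed in \cite{GW}, a non-diffractive cone therefore satisfies
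\begin{equation}\label{support}
\supp U\delta_y\subset Z_y\qquad\text{for all }y\in Y.
\end{equation}
We use no other consequence of the definition.

\begin{theorem}\label{t:periodic}
If $C(Y)$ is non-diffractive, then every geodesic of $Y$ is closed with (not necessarily least) period $2\pi$, and
$$
e^{-2\pi i\nu}=(-1)^{n-1}\Id .
$$
In particular, the spectrum of $\Delta_Y$ is contained in $\{j(j+n-1):j=0,1,2,\dots\}$.
\end{theorem}

\begin{remark}
For analytic $Y$, the statement about geodesics is \cite[Theorem 1]{GW}. We borrow from that proof the idea that a distribution supported on a submanifold has a wavefront set symmetric under $\xi\mapsto-\xi$, and that this symmetry closes up geodesics. Analyticity is used in \cite{GW} to stratify the wave front and to pass from an open set of closed geodesics to all of them. We instead restrict $U\delta_y$ to slices chosen by Sard's theorem.
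\end{remark}

By a \emph{spherical space form} we mean a closed manifold of constant curvature $1$. The cone over it is a quotient of $\RR^{n+1}$ and does not diffract. Galkowski and Wunsch conjectured that there are no other smooth examples, and proved this for analytic surfaces \cite[Theorem 2]{GW}. We know of no later progress on the conjecture.

\begin{theorem}\label{t:low}
Let $\dim Y\le5$. Then $C(Y)$ is non-diffractive if and only if $Y$ is a spherical space form.
\end{theorem}

In arbitrary dimension we prove the following. A geodesic \emph{loop} is a nonconstant geodesic segment with equal endpoints; it need not close up smoothly.

\begin{theorem}\label{t:all}
Let $C(Y)$ be non-diffractive.
\begin{enumerate}[(i)]
\item If some point of $Y$ is the base of no geodesic loop of length at most $\pi$, then $Y$ is the unit sphere. This applies if the injectivity radius exceeds $\pi/2$ at one point.
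\item If $Y$ has sectional curvature at most $1$, that is, if $C(Y)$ is nonpositively curved away from its tip, then $Y$ is a spherical space form.
\item Each metric of constant curvature $1$ on $Y$ has a $C^1$-neighborhood such that, if $h$ lies in it, then $h$ has constant curvature $1$.
\end{enumerate}
\end{theorem}

The example of $\RP^n$ shows that the constants in (i) are sharp.

\begin{remark}
We do not prove the full conjecture for $n\ge6$. One obstacle is purely spectral. If the spectrum of $Y$ is contained in that of $\RP^n$, then $U$ is scalar and \eqref{support} holds. A proof based on \eqref{support} would thus have to identify all such manifolds from their eigenvalues alone.
\end{remark}

\section{Proof of Theorem \ref{t:periodic}}

We identify vectors with covectors, and write $\varpi$ for the bundle projection and $\Phi_t$ for the geodesic flow on the unit sphere bundle $SY$. We use two standard facts about the wave group \cite{DG}.

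First, $U\delta_y$ is a classical Lagrangian distribution with nowhere vanishing principal symbol, associated with the closed embedded conic Lagrangian
$$
\Lambda_y=\RR_+\Phi_\pi(S_yY)\subset T^*Y\setminus0 .
$$
Second, suppose that $\Phi_T=\Id$. Then the number $\alpha(T)$ of conjugate points in $(0,T]$, counted with multiplicity, is the same on all geodesics, and $e^{-iT\nu}$ is a classical pseudodifferential operator of order $0$ with principal symbol $i^{-\alpha(T)}$.

Fix $y$ and abbreviate $K=U\delta_y$, $\Lambda=\Lambda_y$ and $Z=Z_y=\varpi(\Lambda)$. The set $Z$ is compact and has measure zero. Write $\Lambda(p)=\Lambda\cap T_p^*Y$. The \emph{rank} of $\xi\in\Lambda$ is the rank of $d\varpi$ on $T_\xi\Lambda$. It is lower semicontinuous, and equals $n-1$ minus the multiplicity of $\pi$ as a conjugate time on the corresponding geodesic.

We recall the local form of a classical Lagrangian distribution $u$ associated with $\Lambda$; see \cite[\S25.1]{Ho}. Let $(z,w)\in\RR^k\times\RR^r$ be coordinates centered at $p$, with dual variables $(\zeta,\omega)$. Suppose that $\omega=0$ on $\Lambda(p)$, and regard $\Lambda(p)$ as a subset of $\RR^k\setminus0$. Then the restriction $u^0=u|_{w=0}$ is defined near $z=0$. If $(w,\zeta)$ are coordinates on $\Lambda$ near $\zeta_0\in\Lambda(p)$, then $\Lambda$ is given there by
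\begin{equation}\label{graph}
z=\partial_\zeta H(w,\zeta),\qquad \omega=-\partial_wH(w,\zeta),
\end{equation}
with $H$ homogeneous of degree one in $\zeta$, and the rank is $r+\rank\partial_\zeta^2H$. Microlocally, $u=(2\pi)^{-k}\int e^{i(z\cdot\zeta-H)}a(w,\zeta)\,d\zeta$ with $a$ classical. Let $\chi(z)$ be a real cutoff of small support, equal to $1$ near $0$. In a small conic neighborhood of $\zeta_0$ no other part of $\Lambda$ contributes to $\widehat{\chi u^0}$, so there
\begin{equation}\label{fourier}
\widehat{\chi u^0}(\zeta)\sim e^{-iH(0,\zeta)}\sum_{j\ge0}a_j(\zeta).
\end{equation}
Here the $a_j$ are the homogeneous terms of $a(0,\cdot)$, and the expansion may be differentiated. If some $a_j(\zeta)\ne0$, then the point of $\Lambda$ with coordinates $(0,\zeta)$ lies in $\WF(u)$. Note that $\partial_\zeta H(0,\zeta_0)=0$, and hence $H(0,\zeta_0)=0$ by Euler's identity.

\begin{lemma}\label{l:slice}
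Let $W\subset\Lambda$ be a nonempty open set on which the rank is constant, equal to $r$. There are a point $p\in\varpi(W)$ and coordinates $(z,w)\in\RR^k\times\RR^r$ centered at $p$ such that
\begin{equation}\label{slice}
d\varpi(T_\xi\Lambda)\supset\{dz=0\}\qquad\text{for every }\xi\in\Lambda(p).
\end{equation}
Consequently $\omega=0$ on $\Lambda(p)$, all points of $\Lambda(p)$ have rank at least $r$, and $(w,\zeta)$ are coordinates on $\Lambda$ near those of rank $r$.
\end{lemma}

\begin{proof}
By the constant rank theorem there is a chart $(z,w)$ in which $\{z=0\}$ is nonempty and contained in $\varpi(W)$. For $I\subset\{1,\dots,k\}$, let $M_I$ be the set of points of $\Lambda$ over the chart at which the functions $z_i|_\Lambda$, $i\in I$, vanish and have independent differentials. It is a submanifold. By Sard's theorem we may translate $w$ so that $0$ is a regular value of every $w|_{M_I}$. Let $p$ be the new origin.

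Given $\xi\in\Lambda(p)$, choose $I$ maximal with $\xi\in M_I$. Then $T_\xi M_I=T_\xi\Lambda\cap\ker dz$, and $dw$ maps this space onto $\RR^r$. This proves \eqref{slice}. The canonical one-form vanishes on $\Lambda$, so $\xi$ annihilates $d\varpi(T_\xi\Lambda)$, which gives $\omega=0$.

If $\xi$ has rank $r$, then equality holds in \eqref{slice}. A vector in $T_\xi\Lambda$ with $dw=0$ is then vertical. Being symplectically orthogonal to $T_\xi\Lambda$, it has $d\omega=0$. Thus $(dw,d\zeta)$ is injective on $T_\xi\Lambda$.
\end{proof}

\begin{lemma}\label{l:symmetric}
$\Lambda=-\Lambda$, where the sign acts on the fibers.
\end{lemma}

\begin{proof}
Suppose that the open subset $N=\Lambda\setminus(-\Lambda)$ of $\Lambda$ is nonempty. Let $r$ be the largest rank on $N$, and apply Lemma \ref{l:slice} to the open subset of $N$ where it is attained. Put $N(p)=N\cap\Lambda(p)\neq\emptyset$.

Near a point of $N(p)$ the rank is identically $r$. So in \eqref{graph} we have $\partial_\zeta^2H=0$, and hence $\partial_\zeta H(0,\cdot)=0$. Therefore $N(p)$ is open in $\RR^k\setminus0$, and $\Lambda\cap\{w=0\}$ coincides with $\Lambda(p)$ near each point of $N(p)$. By definition, $-N(p)$ is disjoint from $\Lambda(p)$.

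\smallskip
\noindent\textsc{Case 1: $k=1$.} Here $\Lambda(p)=N(p)$ is a half-line, so $p$ is isolated in $Z\cap\{w=0\}$. By \eqref{support}, $\chi K^0$ is supported at $0$, and its Fourier transform is a polynomial. This polynomial decreases rapidly on the half-line $-N(p)$, so it is zero. That contradicts \eqref{fourier} and the ellipticity of $K$.

\smallskip
\noindent\textsc{Case 2: $k\ge2$.} Since $\RR^k\setminus0$ is connected, it contains a smooth path $\zeta(s)$ with $\zeta(s)\in N(p)$ for $0<s\le1$ and $\zeta(0)\notin N(p)$. Then both $\pm\zeta(0)$ lie in $\Lambda(p)$.

The rank at $\zeta(0)$ is $r$ by semicontinuity. If the rank at $-\zeta(0)$ exceeded $r$, a neighborhood $O$ of $-\zeta(0)$ in $\Lambda$ would miss $N$. Then $-O$ would be an $n$-dimensional submanifold contained in $\Lambda\setminus N$, hence a neighborhood of $\zeta(0)$ in $\Lambda$. This is impossible because $\zeta(0)\in\overline N$. So $(w,\zeta)$ are coordinates on $\Lambda$ near both $\pm\zeta(0)$.

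For small $s\ge0$, let $\eta(s)\in\Lambda$ be the point near $-\zeta(0)$ with coordinates $(0,-\zeta(s))$. If $-\eta(s)\in\Lambda$, then $-\eta(s)=\zeta(s)$, since the two points have the same coordinates. For $s>0$ this contradicts $\zeta(s)\in N$. Hence $\eta(s)\in N$ for $s>0$, and so $\partial_\zeta^2H=0$ at $\eta(s)$. By \eqref{graph}, $z(\eta(s))$ is constant, hence zero. Thus $-\zeta(s)=\eta(s)\in\Lambda(p)$, a contradiction.
\end{proof}

Given $v\in S_yY$, the lemma provides $v'\in S_yY$ with $\Phi_\pi v=-\Phi_\pi v'$, and then $\Phi_{2\pi}v=-v'\in S_yY$. Since $y$ is arbitrary, every unit speed geodesic satisfies $\gamma(s+2\pi)=\gamma(s)$ for all $s$. We have proved that $\Phi_{2\pi}=\Id$.

The operator identity requires two more lemmas. The first deals with the possibility that infinitely many sheets of $Z$ accumulate.

\begin{lemma}\label{l:isolated}
Let $u\ne0$ be a classical Lagrangian distribution associated with $\Lambda$, with $\supp u\subset Z$ and $\WF(u)=-\WF(u)$. Let $r$ be the largest rank on $\WF(u)$. Then there are a point $p$ and coordinates $(z,w)\in\RR^k\times\RR^r$ satisfying \eqref{slice} such that
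\begin{enumerate}[(a)]
\item $\Lambda(p)=\RR^k\setminus0$, all its points have rank $r$, and $p$ is isolated in $Z\cap\{w=0\}$;
\item $0\in\supp u^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z$ has measure zero, $\supp u=\varpi(\WF(u))$; in particular $\WF(u)\neq\emptyset$. Take an open subset of $\Lambda$ that meets $\WF(u)$ and on which the rank is at least $r$. On this set $u$ has some exact order. Let $W$ be the subset where its principal symbol of that order is nonzero. Then $W\subset\WF(u)$, so the rank on $W$ is $r$, and we apply Lemma \ref{l:slice}.

All points of $E=\WF(u)\cap\Lambda(p)$ have rank $r$, so \eqref{fourier} holds near each of them. Let $D\subset E$ be the set of points at which some $a_j$ has a nonzero Taylor series. It contains $W\cap\Lambda(p)$, so it is nonempty.

We first show that $D$ is open in $\RR^k\setminus0$. Near $\zeta_0\in D$ some derivative of some $a_j$ has no zeros, so $a_j\ne0$ on a dense subset. Hence all points of $\Lambda$ with coordinates $(0,\zeta)$, $\zeta$ near $\zeta_0$, lie in $\WF(u)$. They have rank $r$, so $\partial_\zeta^2H(0,\cdot)=0$, and therefore $H(0,\cdot)=0$ near $\zeta_0$. These points thus lie in $E$, and hence in $D$.

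Next we show that each $a_j$ is locally a polynomial on $D$. Over a neighborhood of $p$, the map $dw$ is surjective on $T\Lambda$, so $\Lambda^0=\Lambda\cap\{w=0\}$ is a manifold. At points of $\WF(u)\cap\Lambda^0$ the rank is at most $r$, so $dz$ vanishes on $T\Lambda^0$ there. Fix $\zeta_0\in D$. By Sard's theorem, the function $z\cdot\zeta_0$ maps $\WF(u)\cap\Lambda^0$ to a null subset of $\RR$. It therefore maps $\supp\chi u^0$ to a null set.

For a multi-index $\beta$, let $g$ be the push-forward of $z^\beta\chi u^0$ under $z\mapsto z\cdot\zeta_0$. Then $\supp g$ is null, and
$$
\hat g(\lambda)=\widehat{z^\beta\chi u^0}(\lambda\zeta_0).
$$
Both $\pm\zeta_0$ lie in $E$, so \eqref{fourier} shows that $\hat g$ is a symbol on $\RR$. Thus $g$ is smooth away from $0$. Having null support, it is supported at $0$, and $\hat g$ is a polynomial. Since $H(0,\cdot)=0$ near $\zeta_0$, we have
$$
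\hat g(\lambda)\sim\sum_j\big((i\partial)^\beta a_j\big)(\lambda\zeta_0),\qquad \lambda\to+\infty .
$$
When $|\beta|$ exceeds the order of $a$, this tends to $0$. Then $\hat g=0$, and so $\partial^\beta a_j(\zeta_0)=0$ for all $j$, as required.

On a component of $D$, some $a_j$ is therefore a fixed nonzero polynomial. A boundary point of that component in $\RR^k\setminus0$ lies in $E$, and the Taylor series of $a_j$ there is that of the polynomial. So this point lies in $D$. Hence $D$ contains a component of $\RR^k\setminus0$, and $E=-E$ gives $E=\RR^k\setminus0$.

Finally, $\Lambda(p)$ is now a $k$-dimensional submanifold of the $k$-manifold $\Lambda^0$, so it is open in $\Lambda^0$. As $\Lambda/\RR_+$ is compact, $p$ is isolated in $Z\cap\{w=0\}$. Part (b) holds because $D\neq\emptyset$.
\end{proof}

\begin{lemma}\label{l:real}
Suppose that \eqref{slice} and part (a) of Lemma \ref{l:isolated} hold. Then near $z=0$,
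$$
K^0=\theta\,q(\partial_z)\delta_0,
$$
where $|\theta|=1$ and $q$ is a real polynomial of degree $r/2$ whose top degree part has no zeros in $\RR^k\setminus0$.
\end{lemma}

\begin{proof}
By \eqref{support}, $P=\widehat{\chi K^0}$ is a polynomial. We compute its asymptotics along the ray through $\zeta\ne0$. Exactly one geodesic $\gamma$ from $y$ has direction $\zeta$ at time $\pi$. Write $U=(e^{-i\pi\nu/L})^L$ with $L$ large, and insert between the factors real cutoffs equal to $1$ near the points $\gamma(l\pi/L)$. This changes $P(\lambda\zeta)$ by $O(\lambda^{-\infty})$.

For small $t$, the kernel of $e^{-it\nu}$ in local coordinates is, modulo a smooth function,
$$
(2\pi)^{-n}\int e^{i(\phi(t,x,\eta)-x'\cdot\eta)}b(t,x,\eta)\,d\eta,\qquad b\sim\sum_{j\geq0} b_j .
$$
Here $\phi$ is real, $b_j$ is homogeneous of degree $-j$, and $b=1$ at $t=0$. Applying the real differential operator $\Box=\partial_t^2+\Delta_Y+\rho^2$ gives transport equations $i\mathcal Lb_j+\Box b_{j-1}=0$, with $\mathcal L$ real and $b_{-1}=0$. So $i^jb_j$ is real.

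Substitute these kernels and rescale all frequency variables by $\lambda$. Then $P(\lambda\zeta)$ is $\lambda^{Ln}$ times an oscillatory integral with real phase in $(2L-1)n+k$ variables. Its only critical point corresponds to $\gamma$, and is nondegenerate because $(w,\zeta)$ are coordinates on $\Lambda$. Up to a common factor, the $j$th term of the stationary phase formula is $(i\lambda)^{-j}$ times a real differential operator applied to the amplitude \cite[Theorem 7.7.5]{Ho}. Hence
$$
P(\lambda\zeta)\sim e^{i\pi m/4}\lambda^{r/2}\sum_{j\ge0}(i\lambda)^{-j}c_j(\zeta),\qquad m\in\ZZ,\quad c_j(\zeta)\in\RR,\quad c_0(\zeta)>0 .
$$
So $P$ has degree $r/2$, and its top degree part has no zeros in $\RR^k\setminus0$. By continuity of that part, $e^{i\pi m/4}$ is locally constant in $\zeta$. Comparing homogeneous parts on an open set gives $P(\zeta)=\theta q(i\zeta)$ with $q$ real.
\end{proof}

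We can now finish the proof. Since $\Phi_{2\pi}=\Id$, the operator $U^2$ is pseudodifferential, with constant principal symbol $c$ of modulus one. As $\overline K=U^{-1}\delta_y$, the distribution
$$
u=K-c\overline K=(\Id-cU^{-2})K
$$
is classical Lagrangian, of order one less than $K$. It is supported in $Z$, and $\overline u=-\overline cu$ gives $\WF(u)=-\WF(u)$.

Suppose that $u\ne0$. Lemmas \ref{l:isolated} and \ref{l:real} give a slice on which
$$
0\ne u^0=(\theta-c\overline\theta)\,q(\partial_z)\delta_0 .
$$
Then $u^0$ has the same order as $K^0$, a contradiction. So $u=0$ for every $y$, that is, $U^2=c\Id$. Applying this to the constant function gives $c=e^{-2\pi i\rho}=(-1)^{n-1}$. \qed

\medskip
We record a by-product. Apply Lemmas \ref{l:isolated} and \ref{l:real} with $u=K$. The largest rank $r$ on $\Lambda_y$ is then even. If $n$ is also even, then $k=n-r\ge2$, and a real homogeneous polynomial without zeros in $\RR^k\setminus0$ has even degree. Thus
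\begin{equation}\label{four}
\text{for even $n$, the largest rank on $\Lambda_y$ is divisible by $4$.}
\end{equation}

\section{Proof of Theorem \ref{t:low}}

Let $C(Y)$ be non-diffractive. We must show that the universal cover $\tY$ is the unit sphere. Call a manifold \emph{Zoll} if all its geodesics are closed with the same least period. We use the following known results.
\begin{enumerate}[(F1)]
\item If all geodesics of $Y$ are closed, then $\tY$ is compact and has the integral cohomology ring of a compact rank one symmetric space (Bott, Samelson, McCleary; see \cite[Theorem 7.37]{Be} and \cite{FLS}).
\item A metric on a topological sphere of dimension $2$ or at least $4$, all of whose geodesics are closed, is Zoll (Gromoll--Grove \cite{GG}, Radeschi--Wilking \cite{RW}).
\item A metric on a topological sphere whose injectivity radius equals its diameter is round (Green, Berger, Kazdan, Weinstein, Yang; see \cite[Appendices D, E]{Be} and \cite{Ya}).
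\end{enumerate}

The next two lemmas hold in every dimension.

\begin{lemma}\label{l:radius}
If $\tY$ is a round sphere, or a compact rank one symmetric space whose geodesics have length $2\pi$, then it is the unit sphere.
\end{lemma}

\begin{proof}
Let $2\pi a$ be the length of the geodesics of $\tY$. Since $\pi_1(Y)$ is finite, Theorem \ref{t:periodic} shows that $a$ is rational. The eigenvalues of $\tY$ are $a^{-2}j(j+2\beta)$ with $\beta=(n+d-2)/4$. Here $d=n$ for the sphere, and otherwise $d\in\{2,4,8\}$ and $d<n$.

Infinitely many of these are eigenvalues of $Y$, and so equal $\mu^2-\rho^2$ with $0<\mu\in\rho+\ZZ$. For them,
$$
(j+\beta-a\mu)(j+\beta+a\mu)=\beta^2-a^2\rho^2 .
$$
The first factor lies in a fixed discrete subgroup of $\RR$ and the second is unbounded, so $\beta=a\rho$. For the sphere this says $a=1$. For $a=1$ it says $d=n$.
\end{proof}

The following is close in spirit to the theorem of Lin--Schmidt \cite{LS} on real projective spaces.

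\begin{lemma}\label{l:free}
Suppose that $\tY$ is Zoll, and that $\Phi_t=d\sigma$ on $S\tY$ for some $t$ and some isometry $\sigma$ without fixed points. Then $\tY$ is the unit sphere.
\end{lemma}

\begin{proof}
Let $\ell=\min_y\dist(y,\sigma y)>0$, and let $v$ be the initial vector of a minimizing geodesic from $y$ to $\sigma y$ of length $\ell$. Then $d\sigma(v)=\Phi_\ell v$, since otherwise the midpoint would be displaced by less than $\ell$. So $t-\ell$ is a period of one geodesic, hence of all, and $\Phi_\ell=d\sigma$.

Thus for every $y$, all geodesics from $y$ reach $\sigma y$ at time $\ell$, and they minimize up to that time. So $\tY$ is a topological sphere with injectivity radius and diameter $\ell$. Apply (F3) and Lemma \ref{l:radius}.
\end{proof}

\noindent\textsc{Case 1: $n=2$ or $4$.}
By \eqref{four}, the rank vanishes identically. So on $\tY$ the point $\sigma(y)=\exp_y(\pi v)$ does not depend on the unit vector $v$. Since $\sigma(\gamma(s))=\gamma(s\pm\pi)$ along every geodesic, $\sigma$ is an isometric involution with $d\sigma=\Phi_\pi$.

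Suppose that $\sigma$ has a fixed point. There $d\sigma$ cannot have the eigenvalue $-1$, because $\Phi_\pi v=-v$ would give $\gamma(\pi-s)=\gamma(s)$ and $\dot\gamma(\pi/2)=0$. So $\sigma=\Id$ and $\Phi_\pi=\Id$. Along a geodesic of the oriented manifold $\tY$, take a basis $J_1,\dots,J_{n-1}$ of the normal Jacobi fields vanishing at time $0$. The function $\det(\dot\gamma,J_1,\dots,J_{n-1})$ is $\pi$-periodic. It vanishes exactly at conjugate times, to order equal to the multiplicity. Hence $\alpha(\pi)$ is even, and $U^2$ has principal symbol $1$. This contradicts $U^2=-\Id$.

So $\sigma$ is a free involution, and the Euler characteristic of $\tY$ is even. By (F1), $\tY$ is a homotopy sphere, hence a topological sphere. Now (F2) and Lemma \ref{l:free} finish this case.

\medskip
In odd dimensions we use heat invariants, following the method of Berger and Tanno \cite{Ta}. On a closed $n$-manifold $M$, for a constant $c$,
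\begin{equation}\label{heat}
\Tr e^{-t(\Delta_M+c)}\sim(4\pi t)^{-n/2}\Vol(M)\,(1+A_1t+A_2t^2+\cdots).
\end{equation}
Here $A_1$ is the mean value of $R/6-c$, and $A_2$ is the mean value of
\begin{equation}\label{A2}
\frac12\Big(\frac R6-c\Big)^2+\frac1{180}\Big(|\mathrm W|^2+\frac{6-n}{n-2}|\mathrm{Ric}_0|^2-\frac{n-3}{n(n-1)}R^2\Big),
\end{equation}
where $R$, $\mathrm{Ric}_0$ and $\mathrm W$ are the scalar, trace-free Ricci and Weyl curvatures. Theorem \ref{t:periodic} does not give the multiplicities of the eigenvalues, so further work is needed to control $A_1$ and $A_2$.

\medskip
\noindent\textsc{Case 2: $n=3$.}
The eigenvalues of $\nu$ are positive integers $\mu$; let $m(\mu)$ be their multiplicities. Since $\Phi_t$ is a circle action on a compact manifold, all its periods lie in $(2\pi/L)\ZZ$ for some integer $L$. For a period $T$, the map $\Phi_T$ has finite order, so its fixed set is clean. The components have odd dimensions $d\le5$, because the fixed space of a symplectic matrix of finite order has even dimension.

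By the trace formula \cite[Theorem 4.5]{DG}, the periodic distribution $\sum m(\mu)e^{-it\mu}$ is singular only at the periods. Near a period $T$ it equals $\int_0^\infty e^{-i(t-T)s}a_T(s)\,ds$ modulo a smooth function, where $a_T$ has an expansion in the powers $s^{(d-1)/2-j}$. Taking Fourier coefficients,
$$
m(\mu)=\sum_{0\le T<2\pi}e^{iT\mu}a_T(\mu)+O(\mu^{-\infty}).
$$
So on each residue class modulo $L$, $m(\mu)$ has an expansion in $\mu^2,\mu,1,\mu^{-1},\dots$. As in Colin de Verdi\`ere \cite{CdV}, integrality makes this exact: the third differences along the class are integers tending to $0$, so $m$ is eventually a polynomial of degree at most two on each class.

The Euler--Maclaurin formula now gives
$$
\Tr e^{-t\nu^2}=c_0t^{-3/2}+c_1t^{-1}+c_2t^{-1/2}+c_3+O(t).
$$
There is no term in $t^{1/2}$, so $A_2=0$ in \eqref{heat} with $M=Y$ and $c=1$. By \eqref{A2}, $R=6$ and $\mathrm{Ric}_0=0$. Thus $Y$ has constant curvature $1$.

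\medskip
\noindent\textsc{Case 3: $n=5$.}
By (F1) and (F2), $\tY$ is a Zoll $5$-sphere. On $S\tY$, the map $\Phi_{2\pi}$ is the differential of a deck transformation. If that transformation is nontrivial, Lemma \ref{l:free} applies. So assume that the least period on $\tY$ is $2\pi/\kappa$ for a positive integer $\kappa$.

Let $\tilde\nu$ be the analogue of $\nu$ on $\tY$. The operator $e^{-2\pi i\tilde\nu}$ is pseudodifferential, and the sum of the translates of its kernel is the kernel of $e^{-2\pi i\nu}=\Id$. Hence $e^{-2\pi i\tilde\nu}-\Id$ is smoothing. Let $M$ be $\tY$ rescaled to have least period $2\pi$, and put
$$
c=4/\kappa^2,\qquad B=\sqrt{\Delta_M+c}=\tilde\nu/\kappa .
$$

We claim that $\alpha=\alpha(2\pi)$ equals $8$ on $M$. The energy on the free loop space $LM$ is a Morse--Bott function. Its nonconstant critical manifolds consist of the $j$-fold closed geodesics, and have index $j\alpha-4$. Since $\alpha\ge4$, the lowest degree in which $H_*(LM,M;\ZZ_2)$ is nonzero is $\alpha-4$. For $S^5$ this degree is $4$, which proves the claim.

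Thus $e^{-2\pi iB}-\Id$ has order $-1$, while $e^{-2\pi i\kappa B}-\Id$ is smoothing. It follows that the eigenvalues $\lambda$ of $B$ satisfy $\dist(\lambda,\ZZ)=O(\lambda^{-\infty})$.

Let $Q=SM/S^1$ be the symplectic $8$-manifold of oriented geodesics. Let $\omega\in H^2(Q;\ZZ)$ be the Euler class of $SM\to Q$, signed to be a positive multiple of the symplectic class. By the theorem of Weinstein and Yang on the volume of Zoll spheres \cite{We,Ya}, $\int_Q\omega^4=2$. By the Riemann--Roch theorem of Boutet de Monvel--Guillemin \cite{BG}, the number of eigenvalues of $B$ in the cluster at a large integer $\mu$ is
$$
P(\mu)=\int_Qe^{\mu\omega+\omega_0}\operatorname{Td}(Q)
$$
for a fixed class $\omega_0\in H^2(Q;\QQ)$. Consequently
\begin{equation}\label{heatP}
\Tr e^{-tB^2}=\int_0^\infty P(\mu)e^{-t\mu^2}\,d\mu+O(1).
\end{equation}

The manifold $SM$ has the rational cohomology of $S^4\times S^5$. With rational coefficients, the Gysin sequence gives $H^2(Q)=\QQ\omega$ and an exact sequence
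$$
0\to\QQ\omega^2\to H^4(Q)\to H^4(SM)\to0 .
$$
So $b_4(Q)=2$, and the signature $\tau$ of $Q$ satisfies $|\tau|\le2$. The pull-back of $TQ$ to $SM$ is stably isomorphic to that of $TM\oplus TM$, and $H^4(M)=0$. Hence $p_1(Q)=2s\omega^2$ for some $s\in\QQ$. Eliminating $p_2$ between $\hat A=(7p_1^2-4p_2)/5760$ and $\tau=(7p_2-p_1^2)/45$ gives
$$
\hat A[Q]=\frac{p_1^2[Q]-4\tau}{896}=\frac{2s^2-\tau}{224}.
$$

Since $\operatorname{Td}=e^{c_1/2}\hat A$ and $H^2(Q)=\QQ\omega$, we have $P(\mu)=\int_Qe^{(\mu+\mu_0)\omega}\hat A(Q)$ for some $\mu_0$. There is no term in $t^{-2}$ in \eqref{heat}, so \eqref{heatP} forces $\mu_0=0$. Therefore
$$
P(\mu)=\frac{\mu^4-s\mu^2}{12}+\frac{2s^2-\tau}{224}.
$$
This polynomial is integer valued at large integers, hence at all integers. Evaluating at $0$ and $1$, we obtain
\begin{equation}\label{congruence}
s\in1+12\ZZ,\qquad 2s^2-\tau\in224\ZZ .
\end{equation}

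Comparing \eqref{heat} with \eqref{heatP} gives $A_1=-2s/3$ and $A_2=(2s^2-\tau)/14$. With $f=R/6-c$, the density \eqref{A2} is at least $f^2/2-(f+c)^2/50$, which is strictly convex in $f$. Jensen's inequality gives $A_2\ge A_1^2/2-(A_1+c)^2/50$, that is,
\begin{equation}\label{jensen}
\frac1{50}\Big(c-\frac{2s}3\Big)^2\ge\frac{5s^2}{63}+\frac\tau{14},
\end{equation}
with equality only if $M$ has constant curvature.

Recall that $0<c\le4$. If $|s|\ge11$, the left side of \eqref{jensen} is at most $8s^2/225$, and the inequality fails. So \eqref{congruence} gives $s=1$ and $\tau=2$. Now \eqref{jensen} reads $|c-2/3|\ge10/3$. Hence $c=4$ and equality holds. Thus $\kappa=1$, and $\tY=M$ has constant curvature with $R=6(A_1+c)=20$. It is the unit sphere. \qed

\section{Proof of Theorem \ref{t:all}}

The microlocal Holmgren theorem of H\"ormander and Kashiwara \cite[Theorem 8.5.6]{Ho} places the exterior conormals of a support in the \emph{analytic} wavefront set. The corresponding statement for the $C^\infty$ wavefront set is false in general, but we show that it holds for the elliptic Lagrangian distribution $K$. As in the analytic theory, the proof rests on subharmonicity.

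\begin{lemma}\label{l:holmgren}
Let $p\in Z_y$. Suppose that $f$ is smooth near $p$, with $f(p)=0$, $df(p)\ne0$ and $f\ge0$ on $Z_y$ near $p$. Then $df(p)\in\Lambda_y$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{l:symmetric}, neither of $\pm df(p)$ lies in $\Lambda$. Pick $\xi\in\Lambda(p)$, and take coordinates $z\in\RR^n$ centered at $p$ with $z_1=f$ and $dz_n(p)=\xi$. We choose the Hessian of $z_n$ so that the graph of $dz_n$ is transversal to $\Lambda$ at $\xi$. Then $\zeta$ is a coordinate system on $\Lambda$ near $\xi$, and \eqref{fourier} applies with no $w$ variables.

For large $\lambda$, consider the entire function
$$
F(s)=\widehat{\chi K}\big(\lambda(se_1+e_n)\big).
$$
It has three properties, with constants independent of $\lambda$.
\begin{enumerate}[(1)]
\item Since $\supp\chi K\subset\{z_1\ge0\}$, the Paley--Wiener--Schwartz theorem gives $|F(s)|\le C\lambda^L(1+|s|)^L$ for $\operatorname{Im}s\le0$ and some $L$.
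\item Since $e_1\notin\Lambda(p)$, there is $s_0>1$ such that $F=O(\lambda^{-\infty})$ on $[s_0,2s_0]$.
\item For real $|s|\le\epsilon$, the function $F(s)$ is $e^{-i\lambda H(se_1+e_n)}$ times an elliptic symbol, and $\partial_\zeta H(e_n)=0$. Hence $F'(0)/F(0)=O(1)$, $\partial_s^2\log|F|=O(1)$ on $[-\epsilon,\epsilon]$, and $\log|F(0)|=O(\log\lambda)$.
\end{enumerate}
Put $G(s)=\log\big(|F(s)F(-s)|/|F(0)|^2\big)$. By (1), $\log|F|$ is bounded above in the lower half-plane by its Poisson integral. So for $t>0$,
$$
\frac{\log|F(-it)|-\log|F(0)|}{t}\le\frac1\pi\int_0^\infty\frac{G(s)}{s^2+t^2}\,ds .
$$
We have $G(s)\le Cs^2$ on $[0,\epsilon]$ and $G(s)\le C\log(\lambda(1+s))$ for all $s\ge0$. For every $m$, we also have $G\le C_m-m\log\lambda$ on $[s_0,2s_0]$. Letting $t\to0$ gives
$$
\operatorname{Im}\frac{F'(0)}{F(0)}\le C_m'+\Big(C'-\frac m{2\pi s_0}\Big)\log\lambda ,
$$
with $C'$ independent of $m$. For $m$ large, this contradicts (3) as $\lambda\to\infty$.
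\end{proof}

\begin{lemma}\label{l:minimize}
Let $Y'\to Y$ be a Riemannian covering, let $y\in Y'$, and define $Z'_y$ and $\Lambda'_y$ on $Y'$ as on $Y$. Suppose that the covering map is injective on $Z'_y$, and that $y$ is the base of no geodesic loop of length at most $\pi$. Then every geodesic from $y$ minimizes up to time $\pi$.
\end{lemma}

\begin{proof}
The covering map is injective on a neighborhood of the compact set $Z'_y$, so Lemmas \ref{l:symmetric} and \ref{l:holmgren} hold for $Z'_y$ and $\Lambda'_y$. Let $\ell=\dist(y,Z'_y)\in(0,\pi]$, and let $\gamma$ be a unit speed geodesic from $y$ with $\gamma(\ell)\in Z'_y$.

For small $\epsilon>0$, the function $f=\dist(\gamma(\ell-\epsilon),\cdot)-\epsilon$ is smooth near $\gamma(\ell)$, vanishes there, and is nonnegative on $Z'_y$. By Lemma \ref{l:holmgren}, $\dot\gamma(\ell)\in\Lambda'_y$. This means that $\gamma(\ell-\pi)=y=\gamma(0)$. The hypothesis on loops forces $\ell=\pi$.
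\end{proof}

\noindent\textsc{Proof of} (i).
By Lemma \ref{l:minimize} with $Y'=Y$, a point is the base of no loop of length at most $\pi$ if and only if $\dist(y,Z_y)=\pi$. The first condition is open and the second is closed. Hence $\dist(y,Z_y)=\pi$ for all $y$. By \eqref{support} and finite propagation speed, the kernel of $\cos(t\nu)U$ vanishes where $\dist(y,y')+|t|<\pi$.

Fix $y\in Y$ and $v\in S_yY$. For $0\le\mu\in\rho+\ZZ$, let $\{\varphi_l\}$ be a real orthonormal basis of $\ker(\nu-\mu)$, and put
$$
b_0(\mu)=\sum_l\varphi_l(y)^2,\qquad b_1(\mu)=\sum_l\big(d\varphi_l(v)\big)^2 .
$$
Extend these to $\rho+\ZZ$ by $b_j(-\mu)=(-1)^{n-1}b_j(\mu)$. By Theorem \ref{t:periodic}, all eigenvalues of $\nu$ are accounted for. Since $e^{2\pi i\mu}=(-1)^{n-1}$,
$$
\sum_{\mu\in\rho+\ZZ}b_j(\mu)e^{-i(t+\pi)\mu}=2\sum_{\mu>0}b_j(\mu)e^{-i\pi\mu}\cos t\mu .
$$
The right side is twice the value on the diagonal of the kernel of $\cos(t\nu)U$, or of a derivative of that kernel. So it vanishes for $|t|<\pi$. The Fourier series on the left is therefore supported in $\pi+2\pi\ZZ$, and $b_0$, $b_1$ are polynomials.

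The heat kernel asymptotics
$$
\sum_{\mu>0}b_j(\mu)e^{-t\mu^2}\sim(2t)^{-j}(4\pi t)^{-n/2}
$$
show that $b_j$ has degree $n-1+2j$, and has the same leading coefficient as the corresponding polynomial $b_j^S$ of the unit sphere. By parity, $b_j-b_j^S$ has degree at most $n-3+2j$. But $b_0-b_0^S$ vanishes at the $n-2$ points of $\rho+\ZZ$ with $|\mu|<\rho$. Since the lowest eigenfunction is constant, $b_1-b_1^S$ vanishes at the $n$ points with $|\mu|\le\rho$. Hence $b_j=b_j^S$.

Taking $\mu=\rho$ gives $\Vol Y=\Vol S^n$. Taking $\mu=\rho+1$ gives
$$
\sum_l\varphi_l(y)^2=\sum_l\big(d\varphi_l(v)\big)^2=\frac{n+1}{\Vol S^n}\qquad\text{for all }y,v .
$$
Integrating the first sum shows that this eigenspace has dimension $n+1$. So a constant multiple of $(\varphi_1,\dots,\varphi_{n+1})$ is a local isometry $Y\to S^n$. As $S^n$ is simply connected, it is an isometry.

\medskip
\noindent\textsc{Proof of} (ii).
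By Rauch's theorem there are no conjugate times in $(0,\pi)$. Normal Jacobi fields are $2\pi$-periodic, so by reversing the geodesic we see that there are none in $(\pi,2\pi)$ either. The multiplicity of $\pi$ as a conjugate time is therefore $\alpha(2\pi)-(n-1)$, the same for all geodesics.

Suppose that this multiplicity is zero. On $\tY$, the map $\exp_y$ is then a local diffeomorphism on the open ball of radius $2\pi$. It collapses the boundary to a point, and $\Phi_{2\pi}$ maps $S_y\tY$ bijectively onto the unit sphere at that point. So it induces a covering $S^n\to\tY$, which must be a homeomorphism. By (F3), $\tY$ is the round sphere of diameter $2\pi$, contradicting Lemma \ref{l:radius}.

Hence every geodesic has its first conjugate point at $\pi$. Shankar--Spatzier--Wilking \cite{SSW} proved that a complete simply connected manifold with this property and sectional curvature at most $1$ is a compact rank one symmetric space. Its geodesics have length $2\pi$, and Lemma \ref{l:radius} applies.

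\medskip
\noindent\textsc{Proof of} (iii).
Lift $h$ to $\tY=S^n$. If $h$ is $C^1$-close to the given metric of curvature $1$, then its geodesics of length $\pi$ are uniformly $C^1$-close to half great circles. So they are embedded, and $Z'_y$ lies in a small ball about $-y$, on which the covering map is injective.

By Lemma \ref{l:minimize}, $\tY$ has injectivity radius at least $\pi$. Moreover $\Lambda'_y=-\Lambda'_y$ for all $y$. As in Section 2, the geodesics of $\tY$ are then $2\pi$-periodic, so its diameter is at most $\pi$. By (F3), $\tY$ is the unit sphere. \qed

\begin{thebibliography}{99}

\bibitem{BCLX} G.~Bao, X.~Chen, S.~Lu and K.~Xiong, \emph{Inverse geometric diffraction by a cone}, arXiv:2608.04675.

\bibitem{Be} A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{BPS} E.~Bl{\aa}sten, L.~P\"aiv\"arinta and J.~Sylvester, \emph{Corners always scatter}, Comm. Math. Phys. 331 (2014).

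\bibitem{BG} L.~Boutet de Monvel and V.~Guillemin, \emph{The spectral theory of Toeplitz operators}, Ann. of Math. Studies 99, Princeton, 1981.

\bibitem{CT} J.~Cheeger and M.~Taylor, \emph{On the diffraction of waves by conical singularities I, II}, Comm. Pure Appl. Math. 35 (1982).

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques}, Comment. Math. Helv. 54 (1979).

\bibitem{DG} J.~J.~Duistermaat and V.~Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975).

\bibitem{EH} J.~Elschner and G.~Hu, \emph{Acoustic scattering from corners, edges and circular cones}, Arch. Ration. Mech. Anal. 228 (2018).

\bibitem{FW} G.~A.~Ford and J.~Wunsch, \emph{The diffractive wave trace on manifolds with conic singularities}, Adv. Math. 304 (2017).

\bibitem{FLS} U.~Frauenfelder, C.~Labrousse and F.~Schlenk, \emph{Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems}, J. Topol. Anal. 7 (2015).

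\bibitem{GW} J.~Galkowski and J.~Wunsch, \emph{On non-diffractive cones}, J. Differential Geom. 120 (2022); arXiv:1807.05043.

\bibitem{GG} D.~Gromoll and K.~Grove, \emph{On metrics on $S^2$ all of whose geodesics are closed}, Invent. Math. 65 (1981).

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I--IV}, Springer, 1983--1985.

\bibitem{LS} S.~Lin and B.~Schmidt, \emph{Real projective spaces with all geodesics closed}, Geom. Funct. Anal. 27 (2017).

\bibitem{PSV} L.~P\"aiv\"arinta, M.~Salo and E.~V.~Vesalainen, \emph{Strictly convex corners scatter}, Rev. Mat. Iberoam. 33 (2017).

\bibitem{RW} M.~Radeschi and B.~Wilking, \emph{On the Berger conjecture for manifolds all of whose geodesics are closed}, Invent. Math. 210 (2017).

\bibitem{SSW} K.~Shankar, R.~Spatzier and B.~Wilking, \emph{Spherical rank rigidity and Blaschke manifolds}, Duke Math. J. 128 (2005).

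\bibitem{Ta} S.~Tanno, \emph{Eigenvalues of the Laplacian of Riemannian manifolds}, T\^ohoku Math. J. 25 (1973).

\bibitem{We} A.~Weinstein, \emph{On the volume of manifolds all of whose geodesics are closed}, J. Differential Geom. 9 (1974).

\bibitem{Ya} C.~T.~Yang, \emph{Odd-dimensional wiedersehen manifolds are spheres}, J. Differential Geom. 15 (1980).

\end{thebibliography}

\end{document}
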